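\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{claim}[theorem]{Claim}

\DeclareMathOperator*{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bin}{\{0,1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Ub}{\mathbf{U}}
\newcommand{\Xb}{\mathbf{X}}
\newcommand{\Yb}{\mathbf{Y}}
\newcommand{\Zb}{\mathbf{Z}}
\newcommand{\Db}{\mathbf{D}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Ycal}{\mathcal{Y}}
\newcommand{\ac}{\mathsf{AC^0}}
\newcommand{\ext}{\mathsf{Ext}}
\newcommand{\Cond}{\mathsf{Cond}}
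\newcommand{\Hash}{\mathsf{Hash}}
\newcommand{\add}{\mathsf{addr}}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\tv}[1]{\left\|#1\right\|_{\mathsf{TV}}}

\title{Hard-to-Sample Input-Output Pairs from Self-Seeded Extractors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For each $d\le(\log n)/100$, we give an explicit Boolean function $f$ on $n$ bits such that $(\Ub^n,f(\Ub^n))$ has distance at least $\frac12-2^{-\Omega(dn^{1/(6d)})}$ from the output of every $\F_2$-polynomial map of degree $d$. The constant $\frac12$ is optimal. Byramji, Kane, Morris, and Ostuni obtained $\frac14-o(1)$ for $d=O(\log\log n)$ and asked whether $\frac12$ can be reached. Our function is a robust extractor that reads two seeds from its own input. To our knowledge, it is the first explicit extractor for polynomial sources of degree three or more that tolerates a polynomial entropy deficiency, and the first with error $\exp(-n^{\Omega(1)})$ for constant such degrees.

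The same construction gives distance $\frac12-o(1)$ from samplers whose output bits are parities of $\ac$ circuits. By a separate short argument, we also extend Zhong's recent $1-o(1)$ bound from degree about $\frac13\log n$ to degree about $\frac12\log n$.
\end{abstract}

\section{Introduction}

A lower bound for computing a function $f$ says that a weak device cannot find $f(x)$ when it is handed $x$. The complexity of distributions \cite{Vio12} asks for more. Here the device receives only random bits, chooses $x$ itself, and must output a uniformly random pair $(x,f(x))$. The extra freedom matters: parity is hard to compute in $\ac$, yet its input-output pairs can be generated with each output bit reading two random bits \cite{Bab87,BL87}.

Let $\Ub^n$ be uniform on $\bin^n$. A sampler that outputs $n+1$ uniform bits is at total variation distance exactly $\frac12$ from $(\Ub^n,f(\Ub^n))$. The most one can hope to prove is that no sampler does noticeably better. Explicit functions with this property are known for $\ac$ circuits \cite{Vio20} and for two-party protocols \cite{CGZ22}.

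We consider \emph{polynomial sources}, the output distributions of low-degree polynomial maps over $\F_2$ with any number of random inputs. They are the natural first step toward $\ac[\oplus]$ circuits, against which no strong explicit sampling bound is known. Byramji, Kane, Morris, and Ostuni \cite{BKMO26} introduced \emph{robust extractors} and showed that they yield distance $\frac14-o(1)$ for one input-output pair, and $1-o(1)$ for many independent pairs. For polynomial sources on $n$ bits, their explicit construction handles degree $O(\log\log n)$, and its one-pair bound is $\frac14-(\log n)^{-\Omega(1)}$. They asked for a quantitatively stronger form of their theorem, and in particular for the constant $\frac12$ \cite[Question 3]{BKMO26}.

We answer this question. The first step is a sharp reduction, which needs only one pair.

\begin{theorem}[Informal version of Theorem~\ref{thm:main}]\label{thm:informal}
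Let $\Xcal$ be a class of sources on $n+m$ bits, and let $F\colon\bin^n\to\bin^m$ be a sufficiently good extractor for a slightly larger class, robust at every output value. Then every source in $\Xcal$ has distance at least $1-2^{-m}-o(1)$ from $(\Ub^n,F(\Ub^n))$.
\end{theorem}

This reduction has a short proof. Our main contribution is an explicit function that meets its conclusion for polynomials of logarithmic degree.

\begin{theorem}[Informal instantiations]\label{thm:instances}
There is a constant $c>0$ such that the following hold for large $n$.
\begin{itemize}
\item For each $d\le(\log n)/100$, there is an explicit $f\colon\bin^n\to\bin$ such that $(\Ub^n,f(\Ub^n))$ has distance at least $\frac12-2^{-\Omega(dn^{1/(6d)})}$ from every degree-$d$ polynomial source (Corollary~\ref{cor:poly}).
\item There is an explicit $f\colon\bin^n\to\bin$ such that $(\Ub^n,f(\Ub^n))$ has distance at least $\frac12-\frac1n$ from every source whose bits are parities of $\ac$ circuits of total size $n^{c\log n}$ (Theorem~\ref{thm:circuit}).
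\end{itemize}
Both statements have versions with $m$ output bits, in which $\frac12$ becomes the optimal $1-2^{-m}$.
\end{theorem}

The first item improves on \cite{BKMO26} in the leading constant, the degree, and the error term. The class in the second item contains $\ac$ sources, affine sources, and sparse polynomial maps of arbitrary degree. We know of no earlier sampling bound for it.

Our functions are also extractors (Theorem~\ref{thm:poly}). For constant $d$, they handle min-entropy $n-n/O(\log n)^{4d}$ with polynomially small error, or min-entropy $n-\Omega(n^{1/3})$ with error $2^{-\Omega(n^{1/(6d)})}$. For $d\ge3$, the best previous explicit extractor we know of needs min-entropy at least $n-O(\sqrt{\log n})$ \cite{CGG24}.

Finally, if the target may be any explicit distribution, we can raise the degree further.

\begin{theorem}[See Theorem~\ref{thm:bch}]\label{thm:bch-informal}
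For all $n$ and $d$, there is an explicit distribution on $\bin^n$ with distance at least $1-2^{2-n/2^{2d+1}}$ from every degree-$d$ polynomial source.
\end{theorem}

We do not obtain a bound for general $\ac[\oplus]$ circuits, and all of our degree bounds stop at $O(\log n)$.

\paragraph*{Related Work.}
Khodabandeh and Shinkar \cite{KS26} proved that $n$ independent $\frac13$-biased bits have distance $1-o(1)$ from every constant-degree source. Zhong \cite{Zho26} improved this to $1-\exp(-\Omega_d(n))$, which settled Question 2 of \cite{BKMO26}. For bits of bias $2^{-d-1}$, Zhong proved the bound $1-\exp(-2^{-3d-10}n)$, which is useful up to degree about $\frac13\log n$. These targets derive their hardness from many biased coordinates, and the results give neither a hard Boolean function nor an extractor. Theorem~\ref{thm:bch-informal} applies Zhong's method to a different target, improving $8^d$ to $4^d$ in the exponent.

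The closest work to our construction is that of Chandrasekaran, Goodman, and Zuckerman \cite{CGZ26}. They extract from \emph{quadratic} sources of only polylogarithmic min-entropy, far below our requirement, with error $n^{-\Omega(1)}$. They use a prefix of the source as a seed, as affine extractors do. Their ``quadratic conditioning'' lemma splits the sampler's input into two parts so that the seed depends on only one. Lemma~\ref{lem:rect} plays that role here in every degree. They continue with Cauchy--Schwarz and a structure theorem for quadratics, whereas we use a dimension count and a union bound. Other borrowed ingredients are credited where they appear.

\paragraph*{Paper Organization.}
Section~\ref{sec:main} explains the obstacles and our approach, and proves the general reduction. Section~\ref{sec:prelim} collects standard facts. Section~\ref{sec:specific} proves the explicit bounds, and Section~\ref{sec:open} lists open problems.

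\section{Background and Main Result}\label{sec:main}

Given a distribution $\Xb$ on $\bin^n$, call a point $x$ \emph{$k$-light} if $\Pr[\Xb=x]\le2^{-k}$. At most $2^k$ points fail to be $k$-light. A witness to large distance can therefore discard those points, so only the light points need to be understood \cite{CGZ22,BKMO26}.

\subsection{A $1/4$ Lower Bound}

The argument of \cite{BKMO26} uses the following weakening of a robust extractor.

\begin{definition}[Isolator \cite{BKMO26}]
A function $f\colon\bin^n\to\bin$ is an \emph{$(\alpha,\beta,k)$-isolator} for a class $\Ycal$ if $\Pr[f(\Ub^n)=1]\ge\alpha$ and, for each $\Yb\in\Ycal$,
\[
\Pr[\Yb\text{ is $k$-light and }f(\Yb)=1]\le\beta .
\]
\end{definition}

Following Viola \cite{Vio14}, one turns a sampler for labeled strings into a source of strings. Given $t$ strings with one-bit labels, $\add$ returns the first string labeled $1$, or a fresh uniform string if there is none. Suppose $f$ is an $(\alpha,\beta,k)$-isolator for $\add(\Xb)$. The main theorem of \cite{BKMO26} states that $\Xb$ has distance at least
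\[
1-(1-\alpha)^{t+1}-\beta-(2t^3+1)2^{k-n}
\]
from $t$ independent copies of $(\Ub^n,f(\Ub^n))$. With $t=1$ and $\alpha,\beta\approx\frac12$, this is about $\frac14$. Under this hypothesis, neither the constant $\frac14$ nor the term $\beta$ can be improved.

\begin{example}
Let $f$ be balanced. Let $\Xb$ output, with equal probability, either $(\Ub^n,1)$ or $(x,0)$ for a uniform $x\in f^{-1}(0)$. Then $\add(\Xb)$ is uniform, so $f$ is a $(\frac12,\frac12,k)$-isolator for it. Yet $\Xb$ has distance exactly $\frac14$ from $(\Ub^n,f(\Ub^n))$.

Next, let $\Xb$ output a sample of the $t$-fold target with probability $\beta\le\frac12$, and the all-ones string otherwise. For $k\ge2$, the light points of $\add(\Xb)$ have total mass at most $\beta$, so $f$ is a $(\frac12,\beta,k)$-isolator. Yet the distance is at most $1-\beta$, however large $t$ is.
\end{example}

\subsection{A $1/2$ Lower Bound}

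The first example exploits the fact that an isolator controls only one value of $f$. We ask instead that the sampler be unable to predict the value.

\begin{definition}[Unpredictability]
Let $\Xcal$ be a class of distributions $(\Xb,\Zb)$ on $\bin^n\times\bin^m$. A function $F\colon\bin^n\to\bin^m$ is \emph{$(\beta,k)$-unpredictable} for $\Xcal$ if every $(\Xb,\Zb)\in\Xcal$ satisfies
\[
\Pr[\Xb\text{ is $k$-light and }F(\Xb)=\Zb]\le\beta,
\]
where lightness refers to the marginal $\Xb$.
\end{definition}

Taking $\Zb$ constant recovers the robustness condition of \cite{BKMO26}, now for every output value. We next describe how to achieve unpredictability explicitly for polynomial sources.

\paragraph{Hashing.}
There are few degree-$d$ maps with a small number of inputs and outputs. By a union bound, a suitable hash function with a long random key works for all of them at once. This is the approach of \cite{CGG24,BKMO26}, which goes back to \cite{TV00}. Those constructions find a good key by exhaustive search, and so can use only polylogarithmically many bits of the source. We read the key from the source instead.

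The key then varies with the sampler's input. We can make it constant by passing to an affine subspace of inputs, but this costs more entropy than the length of the key. To survive, the hashed string must be much longer than the key. For the union bound to work, it must be much shorter.

\paragraph{Condensing.}
We reconcile the two demands by compressing the source with a linear map before hashing. This map needs a seed $\sigma$, which we also read from the source. The danger is that the sampler adapts to $\sigma$. For example, let $x(Z)$ be a random polynomial of bounded degree over $\F_{2^s}$. Then $(\sigma,x,x(\sigma))$ is a quadratic source, since one can choose $y$ and $g$ at random and set $x(Z)=(Z-\sigma)g(Z)+y$. So a uniform seed alone guarantees nothing.

\paragraph{Rectangles.}
We restrict the sampler to a random affine ``rectangle'' of inputs, indexed by $\F_2^w\times\F_2^w$. Along each row, the seed and the key are constant. Along each column, the inputs are pairwise independent, so different rows have different seeds.

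On the \emph{whole} rectangle, the outputs of a degree-$d$ map span a space of dimension at most $B=\binom{2w}{\le d}$. Our linear map is injective on any such space for all but $nB^2$ seeds. The rectangle has $2^w\gg nB^2$ rows, so most rows have a seed that works, no matter how the sampler adapts. On such a row we are hashing a short degree-$d$ source with a fixed key, and the union bound applies.

\subsection{Main Result}

We now state the general reduction. The explicit function is given in Theorem~\ref{thm:poly}.

\begin{theorem}\label{thm:main}
Let $\Xcal$ be a class of distributions on $\bin^n\times\bin^m$, let $F\colon\bin^n\to\bin^m$, and let $\Db=(\Ub^n,F(\Ub^n))$.
\begin{enumerate}
\item If $F$ is $(\beta,k)$-unpredictable for $\Xcal$, then every $(\Xb,\Zb)\in\Xcal$ satisfies
\[
\tv{(\Xb,\Zb)-\Db}\ge1-\beta-2^{k-n}.
\]
\item Let $k\le n-1$, and let $\Ycal$ consist of the sources $\add(\Xb,\ind(\Zb=z))$ for $(\Xb,\Zb)\in\Xcal$ and $z\in\bin^m$. If $x\mapsto\ind(F(x)=z)$ is an $(\alpha,\beta,k)$-isolator for $\Ycal$ for every $z$, then every $(\Xb,\Zb)\in\Xcal$ satisfies
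\[
\tv{(\Xb,\Zb)-\Db}\ge1-\alpha-2^m(\beta-\alpha)-2^{k+2-n}.
\]
\end{enumerate}
\end{theorem}

The uniform distribution on $n+m$ bits has distance $1-2^{-m}$ from $\Db$. Both bounds approach this value when $\alpha$ and $\beta$ are sufficiently close to $2^{-m}$ and $n-k$ is large.

\begin{proof}
For the first part, consider the set of pairs $(x,F(x))$ with $x$ a $k$-light point of $\Xb$. It has probability at least $1-2^{k-n}$ under $\Db$, and at most $\beta$ under $(\Xb,\Zb)$.

For the second part, let $L$ be the set of $(k+1)$-light points of $\Xb$, and let $\Yb_z=\add(\Xb,\ind(\Zb=z))$. Each point of $L$ has probability at most $2^{-k-1}+2^{-n}\le2^{-k}$ under $\Yb_z$. Hence
\begin{align*}
\beta&\ge\Pr[\Yb_z\in L,\ F(\Yb_z)=z]\\
&=\Pr[\Xb\in L,\ \Zb=z,\ F(\Xb)=z]+\Pr[\Zb\ne z]\Pr[\Ub^n\in L,\ F(\Ub^n)=z]\\
&\ge\Pr[\Xb\in L,\ \Zb=z,\ F(\Xb)=z]+\alpha\Pr[\Zb\ne z]-\Pr[\Ub^n\notin L,\ F(\Ub^n)=z].
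\end{align*}
Summing over $z$ gives
\[
\Pr[\Xb\in L,\ F(\Xb)=\Zb]\le2^m\beta-(2^m-1)\alpha+2^{k+1-n}.
\]
Now apply the first part with $k+1$ in place of $k$.
\end{proof}

\section{Preliminaries}\label{sec:prelim}

\subsection{The Basics}

Logarithms are base two, and we identify $\bin$ with $\F_2$. We write $\binom{r}{\le d}=\sum_{i\le d}\binom ri$, which is at most $(er/d)^d$ for $1\le d\le r$. The total variation distance satisfies $\tv{\Xb-\Yb}=1-\sum_x\min(\Xb(x),\Yb(x))$. A source has min-entropy at least $k$ if all of its points are $k$-light. A function is \emph{explicit} if it can be computed in deterministic $\poly(n)$ time given its parameters, and a distribution is explicit if it can be sampled in $\poly(n)$ time. The field $\F_{2^s}$ can be constructed in deterministic $\poly(s)$ time \cite{Sho90}. We always identify it with $\F_2^s$ by a linear map.

\subsection{Polynomials and Affine Maps}

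A map $P\colon\F_2^r\to\F_2^n$ has \emph{degree $d$} if each coordinate is a polynomial of degree at most $d$. A \emph{degree-$d$ polynomial source} is a distribution $P(\Ub^r)$ for such a map, with $r$ arbitrary. Composing with an affine map on either side does not increase the degree.

\begin{fact}\label{fct:poly}
Let $P\colon\F_2^r\to\F_2^n$ have degree $d$.
\begin{enumerate}
\item The image of $P$ lies in the span of its coefficient vectors, which has dimension at most $\binom r{\le d}$.
\item If $P$ is not identically zero, it is nonzero on at least a $2^{-d}$ fraction of inputs.
\item If $r=d+1$, then $\sum_uP(u)=0$.
\end{enumerate}
\end{fact}

A \emph{uniformly random affine map} is $\Phi(a)=u+Ga$, where the vector $u$ and the matrix $G$ are uniform and independent. It need not be injective. Its values at two distinct points are independent and uniform. The next fact is the monotonicity of Gowers norms; see \cite{VW08,Zho26}.

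\begin{fact}\label{fct:gowers}
Let $\omega\colon\F_2^r\to[0,1]$, and let $\Phi\colon\F_2^j\to\F_2^r$ be a uniformly random affine map. Then $\E\prod_a\omega(\Phi(a))\ge(\E\omega)^{2^j}$.
\end{fact}

\subsection{Random Restrictions}

A \emph{$p$-random restriction} independently leaves each variable free with probability $p$, and otherwise sets it to a uniform bit. We use the switching lemma and the small-set expansion of the noisy cube, in the forms given in \cite[Chapters 4 and 9]{OD14}.

\begin{fact}[\cite{Has86}]\label{fct:switch}
After a $p$-random restriction, a DNF or CNF of width at most $\kappa$ has decision tree depth at least $j$ with probability at most $(5p\kappa)^j$.
\end{fact}

\begin{fact}\label{fct:sse}
Let $u,u'$ be independent uniform completions of one $p$-random restriction. If $R\subseteq\F_2^r$ has density $\mu$, then $\Pr[u,u'\in R]\le\mu^{2/(2-p)}\le\mu^{1+p/2}$.
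\end{fact}

\section{Hard-to-Sample Distributions for Specific Sources}\label{sec:specific}

\subsection{Polynomial Sources}

We prove the following.

\begin{theorem}\label{thm:poly}
Let $n$ be sufficiently large. Let $d,w,m$ be positive integers with $w\ge4\log n$, $m\le w$, and $B:=\binom{2w}{\le d}\le n^{1/6}$. Put $k=n-n/(50B^4)$. There is an explicit $\ext\colon\bin^n\to\bin^m$ with these properties.
\begin{enumerate}
\item It is $(2^{-m}+3\cdot2^{-w/4},\,k)$-unpredictable for degree-$d$ sources on $n+m$ bits.
\item Every such source has distance at least $1-2^{-m}-4\cdot2^{-w/4}$ from $(\Ub^n,\ext(\Ub^n))$.
\item Every degree-$d$ source $\Xb$ on $n$ bits with min-entropy at least $k$ satisfies
\[
\tv{\ext(\Xb)-\Ub^m}\le3\cdot2^{m-w/4}.
\]
\end{enumerate}
\end{theorem}

For constant $d$, the choice $w=\lceil4\log n\rceil$ gives $k=n-n/O(\log n)^{4d}$. Taking $w$ large gives the first item of Theorem~\ref{thm:instances}.

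\begin{corollary}\label{cor:poly}
For sufficiently large $n$ and every $1\le d\le(\log n)/100$, Theorem~\ref{thm:poly} applies with $w=\lfloor dn^{1/(6d)}/6\rfloor$. In particular, there is an explicit Boolean function $f$ such that $(\Ub^n,f(\Ub^n))$ has distance at least $\frac12-2^{-\Omega(dn^{1/(6d)})}$ from every degree-$d$ source.
\end{corollary}

\begin{proof}
Let $\theta=(\log n)/d\ge100$. Then $dn^{1/(6d)}=(2^{\theta/6}/\theta)\log n\ge1000\log n$, so $w\ge4\log n\ge d$. Also $B\le(2ew/d)^d\le n^{1/6}$, since $2e<6$. Take $m=1$.
\end{proof}

\paragraph{The construction.}
We keep one more parameter $s$ free, for use in Section~\ref{ssec:circuit}. Call positive integers $(n,d,w,m,s)$ \emph{admissible} if, with $B=\binom{2w}{\le d}$,
\begin{equation}\label{eq:adm}
d,m\le w,\qquad w\ge4\log n,\qquad 4w\le s\le\frac{n}{23B^4}.
\end{equation}
Set
\[
\ell=sB,\qquad\lambda=10sB^2,\qquad\eps=2^{-w/4}.
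\]
Then $n\le2^{w/4}$, $2w<B$, and $s+2\lambda\le21sB^2\le n$. Also $dw\le B$: this is clear for $d=1$, and for $d\ge2$ we have $B\ge\binom{2w}2\ge w^2$.

Given $x\in\bin^n$, its first $s$ bits form the \emph{seed} $\sigma\in\F_{2^s}$. Its next $2\lambda$ bits form the \emph{key} $\tau=(\tau_1,\tau_2)\in\F_{2^\lambda}^2$. View all of $x$ as the polynomial $x(Z)=\sum_{i<n}x_iZ^i\in\F_2[Z]$, and define
\[
\Cond_\sigma(x)=\big(x(\sigma),x(\sigma^2),\dots,x(\sigma^B)\big)\in\F_2^\ell .
\]
For a fixed $\sigma$, this map is $\F_2$-linear. Read $y\in\F_2^\ell$ as an integer in $[0,2^\ell)$, and let $\Hash_\tau(y)$ be the first $m$ bits of $\tau_2\tau_1^{\,y}$, with $0^0=1$. Our function is
\[
\ext(x)=\Hash_\tau(\Cond_\sigma(x)).
\]
Since $s,\ell,\lambda,B\le n$, repeated squaring computes it in $\poly(n)$ time.

We begin the analysis with the rectangles. The way we choose directions follows Cohen and Tal \cite{CT15}, who found subspaces on which polynomials are constant. We additionally need to control the resulting distribution.

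\begin{lemma}\label{lem:rect}
Let $\pi\colon\F_2^r\to\F_2^j$ have degree $d$, and let $B=\binom{2w}{\le d}$. There is a random affine map $\Phi\colon\F_2^w\times\F_2^w\to\F_2^r$ such that:
\begin{enumerate}
\item[(a)] $\pi(\Phi(a,b))$ never depends on $b$;
\item[(b)] for each fixed $b$, the map $a\mapsto\Phi(a,b)$ is a uniformly random affine map;
\item[(c)] every event has probability at most $2^{djwB}$ times its probability under a uniformly random affine map $\F_2^w\times\F_2^w\to\F_2^r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\Phi(a,b)=u+Ga+\sum_ib_ih_i$. Choose $u$ and $G$ uniformly. For $i=1,\dots,w$, let $W_i$ be the span of $h_1,\dots,h_{i-1}$ and the columns of $G$. Choose $h_i$ uniformly from
\[
V_i=\{h\in\F_2^r:\pi(u+v+h)=\pi(u+v)\text{ for all }v\in W_i\},
\]
which contains $0$. Removing the terms $b_ih_i$ one at a time, from $i=w$ down to $i=1$, proves (a). Conversely, (a) implies $h_i\in V_i$ for all $i$. Thus the possible tuples $(u,G,h_1,\dots,h_w)$ are exactly those satisfying (a), and each has probability
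\begin{equation}\label{eq:density}
2^{-r(w+1)}\prod_{i=1}^w|V_i|^{-1}.
\end{equation}

For (c), write $v=Ga+\sum_{l<i}b_lh_l$. Expand $\pi(u+v+h)-\pi(u+v)$ as a multilinear polynomial in $(a,b)$. Its $j$ coordinates have at most $jB$ coefficients in total, each a polynomial of degree at most $d$ in $h$. The set $V_i$ is their common zero set. Its indicator is therefore a nonzero polynomial of degree at most $djB$, and Fact~\ref{fct:poly} gives $|V_i|\ge2^{r-djB}$. So \eqref{eq:density} is at most $2^{djwB}\cdot2^{-r(2w+1)}$.

For (b), fix $b^*$ and replace $u$ by $u^*=u+\sum_ib_i^*h_i$, keeping $G$ and the $h_i$. This is an involution on tuples. It turns $\Phi(a,b)$ into $\Phi(a,b+b^*)$, so it preserves (a). Suppose that (a) holds. Then $\pi(u^*+v)=\pi(u+v)$ for all $v\in W_i$, so the set
\[
u+V_i=\{x:\pi(x+v)=\pi(u+v)\text{ for all }v\in W_i\}
\]
is unchanged by the replacement. Hence each $|V_i|$ is unchanged, and so is \eqref{eq:density}. It follows that $(u^*,G)$ has the same distribution as $(u,G)$, which is uniform.
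\end{proof}

The map $\Cond$ is the rank condenser of Gabizon and Raz \cite{GR08}. We include the proof for the form that we need.

\begin{lemma}\label{lem:cond}
Let $\Lambda\subseteq\F_2^n$ be a subspace of dimension at most $B$. Then $\Cond_\sigma$ is injective on $\Lambda$ for all but at most $nB^2$ seeds $\sigma$.
\end{lemma}

\begin{proof}
Choose a basis $g_1,\dots,g_j$ of $\Lambda$ with $\deg g_1<\dots<\deg g_j$, and consider $\det[g_i(Z^l)]_{i,l\le j}\in\F_2[Z]$. The term of a permutation $\varrho$ has degree $\sum_i\varrho(i)\deg g_i$. By the rearrangement inequality, the identity is the unique permutation maximizing this degree. So the determinant is a nonzero polynomial of degree at most $nB^2$. If $\sigma$ is not a root, the vectors $\Cond_\sigma(g_i)$ are linearly independent over $\F_{2^s}$, and hence over $\F_2$.
\end{proof}

The family $\Hash$ is the powering construction of a small-bias space \cite{AGHP92}. For a map $y$ on $\F_2^w$, let $I_y$ be the set of $b$ such that $y(b')\ne y(b)$ for all $b'\ne b$. Call a key $\tau$ \emph{good} if all degree-$d$ maps $y\colon\F_2^w\to\F_2^\ell$ and $z\colon\F_2^w\to\F_2^m$ satisfy
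\[
\big|\{b\in I_y:\Hash_\tau(y(b))=z(b)\}\big|\le(2^{-m}+\eps)2^w,
\]
and \emph{bad} otherwise.

\begin{lemma}\label{lem:hash}
For admissible parameters, at most a $2^{-s}$ fraction of keys are bad.
\end{lemma}

\begin{proof}
Fix a degree-$d$ map $y$, a nonzero $c\in\F_2^m$, and a degree-$d$ polynomial $q$ on $\F_2^w$. For a uniform key $\tau$, let
\[
S=\sum_{b\in I_y}(-1)^{q(b)+c\cdot\Hash_\tau(y(b))}.
\]
Put $T=\lceil8sB^2/w\rceil$. Then $T\le n\le2^{w/4}$ and $8sB^2\le wT\le9sB^2\le\lambda-\ell$.

Expand $\E S^{2T}$ as a sum over tuples $(b_1,\dots,b_{2T})\in I_y^{2T}$. At most $(2T-1)!!\,2^{wT}\le(T2^w)^T$ tuples contain every element an even number of times. For any other tuple, the polynomial $g(Z)=\sum_iZ^{y(b_i)}\in\F_2[Z]$ is nonzero, because $y$ is injective on $I_y$. Its degree is below $2^\ell$. The sum $\sum_ic\cdot\Hash_\tau(y(b_i))$ is a fixed nonzero linear functional of $\tau_2\,g(\tau_1)$, so it is a uniform bit unless $\tau_1$ is a root of $g$. Such a tuple therefore contributes at most $2^{\ell-\lambda}$ in absolute value. Markov's inequality gives
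\[
\Pr[|S|>\eps2^w]\le\Big(\frac{T}{\eps^22^w}\Big)^T+\frac{2^{\ell-\lambda}}{\eps^{2T}}\le2^{-wT/4}+2^{-wT/2}\le2^{1-2sB^2}.
\]

There are at most $2^{\ell B+m+B}$ choices of $(y,c,q)$, and $\ell B=sB^2$. So all the sums $S$ are at most $\eps2^w$ in absolute value, except with probability $2^{1+m+B-sB^2}\le2^{-s}$. The last inequality uses $m\le s$ and $B\ge3$. For any key with this property, the count in the definition of a good key equals
\[
2^{-m}\sum_{c\in\F_2^m}\sum_{b\in I_y}(-1)^{c\cdot z(b)+c\cdot\Hash_\tau(y(b))}\le2^{-m}2^w+\eps2^w.\qedhere
\]
\end{proof}

We now combine the three lemmas. The bound below is linear in three error probabilities, which will later let us average it over restrictions. Given a map $P$ into $\bin^n$, write $\sigma(u)$ and $\tau(u)$ for the seed and key of $P(u)$.

\begin{lemma}\label{lem:core}
Fix admissible parameters. Let $P\colon\F_2^r\to\F_2^n$ and $Q\colon\F_2^r\to\F_2^m$ have degree $d$, and let $E\subseteq\F_2^r$ be any set. For independent uniform $u,u'$, define
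\begin{align*}
\delta_1&=\Pr[u\in E,\ \tau(u)\text{ is bad}],\\
\delta_2&=\Pr[u,u'\in E,\ \sigma(u)=\sigma(u')],\\
\delta_3&=\Pr[u\in E,\ P(u)=P(u')].
\end{align*}
Then
\[
\Pr[u\in E,\ \ext(P(u))=Q(u)]\le2^{-m}+2\eps+\delta_1+2^w\delta_2+2^{22sB^4}\delta_3 .
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:rect} to the degree-$d$ map $\pi=(\sigma,\tau)$, which has $j\le21sB^2$ output bits. Since $dw\le B$, the factor in (c) is at most $2^{21sB^4}$. Let $\Lambda$ be the span of the image of $P\circ\Phi$. By Fact~\ref{fct:poly}, $\dim\Lambda\le B$.

Choose $a,b\in\F_2^w$ uniformly and independently of $\Phi$, and put $v=\Phi(a,b)$. By (b), $v$ is uniform. We bound four events, each of which includes the requirement $v\in E$.
\begin{enumerate}
\item \emph{The key $\tau(v)$ is bad.} This has probability $\delta_1$.

\item \emph{Some $a'\ne a$ has $\Phi(a',b)\in E$ and $\sigma(\Phi(a',b))=\sigma(v)$.} By (b), the points $\Phi(a,b)$ and $\Phi(a',b)$ are independent and uniform. So this has probability at most $2^w\delta_2$.

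\item \emph{Some $b'\ne b$ has $P(\Phi(a,b'))=P(v)$.} Under a uniformly random affine map, this has probability at most $2^w\delta_3$. By (c), its probability is at most $2^{21sB^4+w}\delta_3\le2^{22sB^4}\delta_3$.

\item \emph{Event 2 does not occur, and $\Cond_{\sigma(v)}$ is not injective on $\Lambda$.} Fix $\Phi$ and $b$, which also fixes $\Lambda$. The values of $a$ for which $\Phi(a,b)\in E$ and event 2 does not occur have pairwise distinct seeds. By Lemma~\ref{lem:cond}, the probability over $a$ is at most $nB^2/2^w\le n^2/2^w\le\eps$.
\end{enumerate}

It remains to bound the probability that $v\in E$ and $\ext(P(v))=Q(v)$ while none of these events occurs. Fix $\Phi$ and $a$. By (a), the seed $\sigma$ and key $\tau$ of $P(\Phi(a,b))$ do not depend on $b$. If $\tau$ is bad, or $\Cond_\sigma$ is not injective on $\Lambda$, then no $b$ contributes. Otherwise, define
\[
y(b)=\Cond_\sigma\big(P(\Phi(a,b))\big),\qquad z(b)=Q(\Phi(a,b)).
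\]
Both maps have degree $d$, since $\Cond_\sigma$ is a fixed linear map. A contributing $b$ avoids event 3, and $\Cond_\sigma$ is injective on $\Lambda$, so $b\in I_y$. It also satisfies $\Hash_\tau(y(b))=z(b)$. Since $\tau$ is good, at most a $2^{-m}+\eps$ fraction of the $b$ contribute. Adding the five bounds finishes the proof.
\end{proof}

The errors are small when $E$ is the preimage of the light points. The next claim needs no bound on the degree.

\begin{claim}\label{clm:light}
Fix admissible parameters and any map $P\colon\F_2^r\to\F_2^n$. Let $E$ be the set of inputs mapped to $(n-s/2)$-light points of $P(\Ub^r)$. Then:
\begin{enumerate}
\item the set $\{u\in E:\tau(u)\text{ is bad}\}$ has density at most $2^{-s/2}$;
\item for each $\sigma_0$, the set $\{u\in E:\sigma(u)=\sigma_0\}$ has density at most $2^{-s/2}$;
\item $E$ is a union of fibers of $P$, each of density at most $2^{s/2-n}$.
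\end{enumerate}
\end{claim}

\begin{proof}
The third item is the definition of $E$. At most $2^{n-s}$ strings have a bad key, by Lemma~\ref{lem:hash}, and exactly $2^{n-s}$ strings have a given seed. Multiplying by $2^{s/2-n}$ gives the first two items.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Take $s=\lfloor n/(23B^4)\rfloor$. For large $n$,
\[
s\ge\frac{n}{25B^4}\ge\frac{n^{1/3}}{25}\ge2B>4w.
\]
Also $d\le w$, since otherwise $B\ge2^{2w-1}>n$. The parameters are therefore admissible, and $k\ge n-s/2$.

Let $(P,Q)$ have degree $d$, and take $E$ from Claim~\ref{clm:light}. It contains every input mapped to a $k$-light point. The claim gives $\delta_1,\delta_2\le2^{-s/2}$ and $\delta_3\le2^{s/2-n}$. By \eqref{eq:adm}, each of $\delta_1$, $2^w\delta_2$, and $2^{22sB^4}\delta_3$ is at most $2^{-w}$. Their sum is at most $\eps$, so Lemma~\ref{lem:core} proves the first item.

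The second item follows from the first part of Theorem~\ref{thm:main}, because $n-k\ge n^{1/3}/50\ge w$. For the third, apply the first item with $Q$ constant. Every point is light, so every output value has probability at most $2^{-m}+3\eps$. The distance from uniform is then at most $3\cdot2^m\eps$.
\end{proof}

\subsection{Parities of Circuits}\label{ssec:circuit}

We next allow both $\ac$ gates and parity gates, with the parity gates in the last layer.

\begin{definition}[$\oplus\circ\ac$ Source]
Take a circuit on any number of uniform bits, with at most $S$ unbounded fan-in AND and OR gates, depth $\Delta$, and negations anywhere. A \emph{$\oplus\circ\ac$ source of size $S$ and depth $\Delta$} is one in which each output bit is a parity, possibly negated, of inputs and gates of such a circuit.
\end{definition}

\begin{theorem}\label{thm:circuit}
For every constant $A\ge1$ there is $c>0$ such that the following holds for every constant $\Delta$, all sufficiently large $n$, and all $1\le m\le A\log n$. There is an explicit $F\colon\bin^n\to\bin^m$, not depending on $\Delta$, such that $(\Ub^n,F(\Ub^n))$ has distance at least $1-2^{-m}-n^{-A}$ from every $\oplus\circ\ac$ source of size $n^{c\log n}$ and depth $\Delta$.
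\end{theorem}

A random restriction makes such a circuit a low-degree polynomial, as in \cite{Vio07}. It also destroys most of the entropy, so Theorem~\ref{thm:poly} does not apply directly. However, Lemma~\ref{lem:core} needs only collision bounds, and these survive by the hypercontractive argument of \cite{LV11,Vio14}.

\begin{proof}
Set $w=\lceil8A\log n\rceil$, $d=\lfloor c_0\log n\rfloor$, and $s=\lceil\sqrt n\rceil$. Here $c_0>0$ is a constant, depending only on $A$, small enough that $B\le(2ew/d)^d\le n^{1/20}$. These parameters are admissible for large $n$. Let $F=\ext$ and $c=c_0/40$. Let $(P,Q)$ generate the given source, which has size $S\le n^{c\log n}$.

Put $\kappa=\lceil\log^3n\rceil$. Apply $\Delta$ successive $\frac1{10\kappa}$-random restrictions, followed by an $n^{-1/5}$-random restriction. Together they form a $p$-random restriction with $p\ge n^{-1/4}$.

An AND or OR of depth-$\kappa$ decision trees is a CNF or DNF of width $\kappa$. Applying Fact~\ref{fct:switch} one layer at a time shows that, except with probability $S2^{-\kappa}$, every gate has a decision tree of depth $\kappa$ after the first $\Delta$ restrictions. The last restriction reduces all these depths to at most $d$, except with probability $S(5\kappa n^{-1/5})^d\le Sn^{-d/10}$. The total failure probability is $n^{-\Omega(\log n)}$. When there is no failure, the restricted map $(P,Q)$ has degree $d$.

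Take $E$ from Claim~\ref{clm:light}, applied to the \emph{unrestricted} map $P$. For each successful restriction, apply Lemma~\ref{lem:core} to the restricted map and the restricted set $E$. Then average over restrictions. The average of $\delta_1$ is at most $2^{-s/2}$.

In the averages of $\delta_2$ and $\delta_3$, the points $u,u'$ are independent completions of one restriction. Suppose a family of disjoint sets each have density at most $\mu$. By Fact~\ref{fct:sse}, the probability that $u$ and $u'$ lie in a common member is at most $\mu^{p/2}$. Items 2 and 3 of Claim~\ref{clm:light} therefore give
\[
\E\delta_2\le2^{-ps/4}\le2^{-n^{1/4}/4},\qquad\E\delta_3\le2^{-pn/4}\le2^{-n^{3/4}/4}.
\]
Since $w=O(\log n)$ and $sB^4\le2n^{7/10}$, both $2^w\E\delta_2$ and $2^{22sB^4}\E\delta_3$ are $2^{-n^{\Omega(1)}}$. Also $2\eps\le2n^{-2A}$. Thus $F$ is $(2^{-m}+3n^{-2A},\,n-s/2)$-unpredictable for large $n$, and Theorem~\ref{thm:main} completes the proof.
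\end{proof}

\subsection{Polynomial Sources with a Sparse Target}

We end with Theorem~\ref{thm:bch-informal}. The proof uses the weighted cubes of Zhong \cite{Zho26}. The gain comes from the target, which consists of the columns of a BCH parity-check matrix. On this target the cube identity forces two outputs to be equal, so no second-moment estimate is needed.

\begin{theorem}\label{thm:bch}
Let $d,k\ge1$ and $n=k2^d$. Let $\Db$ be the distribution of
\[
(a,a^3,a^5,\dots,a^{2^{d+1}-1})\in\F_2^n
\]
for a uniform $a\in\F_{2^k}$. Every degree-$d$ source $\Xb$ satisfies $\tv{\Xb-\Db}\ge1-2^{1-n/2^{2d+1}}$.
\end{theorem}

For general $n\ge2^d$, take $k=\lfloor n/2^d\rfloor$ and pad with zeros. This costs at most a factor of two in the error term and gives Theorem~\ref{thm:bch-informal}, which is trivial for smaller $n$. In particular, for fixed $\eta>0$ the distance is $1-2^{-\Omega(n^\eta)}$ whenever $d\le\frac{1-\eta}2\log n$.

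\begin{proof}
Let $K=2^{d+1}$. No $K$ distinct points in the support of $\Db$ sum to zero. If they did, the corresponding field elements would have vanishing power sums for all odd exponents below $K$. By squaring, the same would hold for all exponents $1,\dots,K$. At least one and at most $K$ of these elements are nonzero, so this contradicts the invertibility of a Vandermonde matrix.

Write $\Xb=P(\Ub^r)$ and define $\omega(u)=\min\{1,\Db(P(u))/\Xb(P(u))\}$. Then $\E\omega=1-\tv{\Xb-\Db}$. Moreover, $\E[\omega(u)\ind(P(u)=x)]\le\Db(x)\le2^{-k}$ for every $x$.

Let $\Phi\colon\F_2^{d+1}\to\F_2^r$ be a uniformly random affine map. By Fact~\ref{fct:poly}, the $K$ values $P(\Phi(v))$ sum to zero. If all the weights $\omega(\Phi(v))$ are positive, these values lie in the support of $\Db$, so two of them are equal. Fact~\ref{fct:gowers} and pairwise independence give
\[
(\E\omega)^K\le\E\prod_v\omega(\Phi(v))\le K^2\,\E_{u,u'}\big[\omega(u)\omega(u')\ind(P(u)=P(u'))\big]\le K^22^{-k}.
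\]
Since $K\ge4$, we have $K^{2/K}\le2$. Hence $\E\omega\le2^{1-k/K}=2^{1-n/2^{2d+1}}$.
\end{proof}

\section{Open Problems}\label{sec:open}

The main question of \cite{BKMO26} remains open.

\begin{enumerate}
\item Find an explicit distribution that is far from every source of polylogarithmic degree, or from every $\ac[\oplus]$ source.
\end{enumerate}
Our argument needs $B<n$, which fails beyond logarithmic degree. For \emph{computing}, this range was recently passed by Chattopadhyay, Hatami, Lee, Lovett, Tal, and Viola \cite{CHL26}, who obtained correlation $2^{-\Omega(n/d^2)}$. We do not know how to transfer their result to a sampler that chooses its own input.

\begin{enumerate}
\item[2.] For constant $d$, improve the bound in Corollary~\ref{cor:poly} to $\frac12-2^{-\Omega_d(n)}$.
\end{enumerate}
Our error is exponential only in the dimension $w$ of a rectangle, and we need $w^{\Theta(d)}\le n$.

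\begin{enumerate}
\item[3.] Extract from cubic sources of min-entropy $0.99n$, or from constant-degree sources of polylogarithmic min-entropy as \cite{CGZ26} do for quadratics.
\end{enumerate}
In Lemma~\ref{lem:core}, the need for nearly full entropy comes only from reading the seed and the key at fixed positions.

\end{document}
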